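\documentclass[prl,aps,floatfix,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Mechanical Limits on Entropy and Temperature in Static Granular Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A static assembly of grains can carry a given load in an enormous number of ways, and its description has to be statistical. The prevailing framework treats stress as a conserved energy and assigns to each subregion a Boltzmann distribution with a granular temperature. Here we determine when such a distribution is compatible with mechanical equilibrium. We prove that force balance and the absence of cohesion impose an inequality on the entropy of large subregions, in any dimension and for any friction coefficient or preparation protocol. For force-balanced packings of frictionless disks the inequality is also sufficient. It implies that the granular temperature cannot vanish at unjamming. For frictionless disks, a temperature proportional to pressure can hold over a pressure ratio of $3.51\ldots$ and no more. When large stress fluctuations are exponentially rare, we also prove that including the force-tile area does not restore the Boltzmann form for rigid grains, and that no finite list of additive quantities gives microstate weights with temperatures independent of the shape of the subregion.
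\end{abstract}

\maketitle

Temperature owes its usefulness to the fact that a large system acts as a reservoir for its parts. The energy of a small region can fluctuate while its surroundings remain typical, and the Boltzmann distribution follows. Grains at rest have no thermal energy to exchange, but it has long been hoped that their static packings obey a similar law \cite{Edwards}. Henkes, O'Hern and Chakraborty \cite{HOC} observed that the force-moment tensor $\hat\Sigma$ of a region is fixed by its boundary. They proposed that its trace, the virial $\Gamma$, is distributed in a subregion as
\begin{equation}
P(\Gamma)=\Omega(\Gamma)\,e^{-\alpha\Gamma}/Z ,
\label{boltz}
\end{equation}
with a density of states $\Omega$ that does not depend on the overall pressure. Their simulations near unjamming gave a granular temperature $1/\alpha$ proportional to pressure over two decades.

This proposal has since been extended to the full tensor \cite{HC,BE} and tested in experiments \cite{Puckett}. Tighe, van Eerd and Vlugt \cite{Tighe} identified a second conserved quantity in the plane, the area $A$ of the tiles formed by the contact forces, which leads to
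\begin{equation}
P(\hat\Sigma,A)=\Omega(\hat\Sigma,A)\,e^{-\hat\alpha:\hat\Sigma-\gamma A}/Z .
\label{tile}
\end{equation}
Wu and Teitel \cite{WT} found numerically that Eq.~(\ref{boltz}) is inaccurate and that including $A$ accounts for their data. Bililign, Kollmer and Daniels \cite{Bililign} found experimentally that $\hat\alpha$ depends on protocol while $\gamma$ does not. The derivation of both distributions assumes that the density of states factorizes between a region and its surroundings \cite{Bi}. Stress correlations are long ranged \cite{HC,Lemaitre,DeGiuli}, however, and fits to small clusters cannot decide whether either distribution is possible in the thermodynamic limit.

We address this question analytically, in five steps: (a) we show that a large virial in one region forces a large virial around it; (b) we turn this into a condition on stress fluctuations, which is necessary in general and sufficient for frictionless disks; (c) we deduce which equations of state are compatible with Eq.~(\ref{boltz}); (d) we exclude Eq.~(\ref{tile}) for rigid grains; (e) we show that further conserved quantities cannot give a shape-independent temperature. The proofs are in the Methods section.

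Consider an infinite packing of spherical grains in $d\ge2$ dimensions, with finitely many grains in any bounded region and no body forces. The centers of touching grains are at most $\ell$ apart. Each contact carries a normal force $f\ge0$ and a tangential force of magnitude at most $\mu f$, and the forces on each grain sum to zero. The contact law is otherwise arbitrary. The virial of a grain is the sum over its contacts of $f$ times the distance from its center to the contact. Let $\Gamma(R)$ be the total virial of the grains centered in the open ball $B_R$, whose volume is $|B_R|$. Then, for $R-\ell\ge r+\ell$,
\begin{equation}
\Gamma(R)\ge\left(\frac{R-\ell}{r+\ell}\right)^{\beta}\Gamma(r),
\quad \beta=\frac{2}{1+\sqrt{1+\mu^2}} .
\label{mono}
\end{equation}
Without cohesion there is too little hoop tension to contain a compressed region, and its load is passed outward. For $\mu=0$, Eq.~(\ref{mono}) is the classical monotonicity formula for balanced networks \cite{Allard}, and similar virial arguments are used for divergence-free tensor fields \cite{Gao}. What is new here is its statistical consequences.

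One consequence is immediate. If $\Gamma(r)$ has an exponential tail with decay constant $\alpha$, the decay constant of $\Gamma(R)$ is at most $\alpha[(r+\ell)/(R-\ell)]^\beta$. Gamma distributions with a common $\alpha$, as in Ref.~\cite{HOC}, therefore cannot be exact for two well-separated radii. We now show that the conflict persists when the Boltzmann form is required only to leading order in the volume, and only on a bounded range of pressures.

By an \emph{ensemble} we mean a translation-invariant probability distribution of packings in which $\hat\Sigma$ per unit volume self-averages, that is, converges in probability to a constant in large balls and cubes. Equal probabilities are not assumed. Let $p=\Gamma(R)/|B_R|$, which is $d$ times the local pressure, and let $p_0$ be its limit. A density, or a vector of densities, $z$ has \emph{cost} $I$ if
\begin{equation}
P(z)=\exp\left[-|B_R|\,I(z)+o(|B_R|)\right].
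\label{cost}
\end{equation}
This is meant in the usual weak large-deviation sense \cite{DZ}: $I\ge0$ is lower semicontinuous, and its infimum over a set gives a lower bound on the probability of open sets and an upper bound on that of compact sets. A cost on an interval $J$ refers only to subsets of $J$. Our first result identifies the possible costs.

{\bf Result 1.} {\it If $p$ has cost $I$ on an open interval $J$ containing $p_0$, then for $p>p_0$
\begin{equation}
\frac{I(p)}{p^{\,q}}\ \text{is nondecreasing},\qquad q=\frac{d}{d-\beta}>1 .
\label{main}
\end{equation}
Conversely, let $J\subset(0,\infty)$ be bounded, and let $I\ge0$ be a finite convex function on $J$ that vanishes at $p_0$ and obeys Eq.~(\ref{main}) with $q=2$. Then $I$ is the cost on $J$ of some ensemble of frictionless disks.}

For $\mu=0$ the exponent is $d/(d-1)$. The same exponent was suggested for the tails of force distributions by a maximum-entropy argument \cite{Tighe,FNE}, which is not needed here.

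Suppose that Eq.~(\ref{boltz}) holds on $J$ for a family of ensembles, one for each $p_0\in J$, with an extensive entropy $\ln\Omega=|B_R|s(p)+o(|B_R|)$. As usual, $\alpha=s'$ is taken to be continuous and decreasing. The cost is then
\begin{equation}
I(p)=\int_{p_0}^{p}[\alpha(p_0)-\alpha(p')]\,dp' ,
\end{equation}
and Eq.~(\ref{main}) becomes a condition on the equation of state: for all $p_0<p$ in $J$,
\begin{equation}
p\,[\alpha(p_0)-\alpha(p)]\ \ge\ q\int_{p_0}^{p}[\alpha(p_0)-\alpha(p')]\,dp' .
\label{eos}
\end{equation}
For frictionless disks and bounded $J$, such a family exists if and only if Eq.~(\ref{eos}) holds.

It follows that the granular temperature cannot vanish at unjamming. If $\alpha(p_0)\to\infty$ as $p_0\to0$, dividing Eq.~(\ref{eos}) by $\alpha(p_0)$ and taking the limit gives $p\ge qp$, which is false. For the equation of state $\alpha=a/p$ of Ref.~\cite{HOC}, the cost is $a(t-1-\ln t)$ with $t=p/p_0$, and Eq.~(\ref{eos}) reduces to
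\begin{equation}
t-1\le (d/\beta)\ln t ,
\label{ratio}
\end{equation}
whatever the value of $a>0$. The largest ratio of pressures that it can span is thus $3.51\ldots$ for frictionless disks, and this value is attained. The corresponding upper bounds are $6.71\ldots$ for frictionless spheres and $4.77\ldots$ for disks with $\mu=1$. Clusters with a fixed number of grains obey a similar bound (see Methods).

Result 1 also constrains the factor $\exp[-|B_R|(\alpha p+\lambda p^2)]$ that Wu and Teitel fitted to the distribution of $p$. If it holds at all pressures with $\alpha=a/p_0$ and $\lambda=b/p_0^2$, then $I=a(t-1)+b(t^2-1)-(a+2b)\ln t$. For frictionless disks, Eq.~(\ref{main}) at large $t$ requires $a\le0$. Their fitted $\alpha$ is indeed negative \cite{WT}.

It may therefore seem that the tile area, which is quadratic in the forces, removes the conflict. To examine this, call an ensemble \emph{normal} if every fixed deviation of the stress in a large cube has a probability exponentially small in its volume. This is the behavior that Boltzmann statistics with a strictly concave entropy would predict. For rigid grains, multiplying all forces by $t$ turns an ensemble $P$ into an ensemble $P_t$ at $t$ times the pressure. Equation~(\ref{tile}) requires their costs to differ by an affine function of the densities.

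{\bf Result 2.} {\it Let $P$ be normal, with $p_0>0$. Let $A$ be a sum over grains of a nonnegative quantity that is homogeneous of degree $n$ in the forces, $1<n\le2$, and let its density self-average. Then there is no $t\ne1$ for which $P$ and $P_t$ have costs that differ by an affine function, either for $(\Gamma,A)$ or for $(\hat\Sigma,A)$.}

This applies to the tile area of frictionless disks and to the unsigned tile area of frictional ones. It holds for multipliers of either sign, however close the two pressures are.

Finally, one might add further conserved quantities, or turn to soft grains. A canonical ensemble gives each microstate $\nu$ of a subregion $W$ a weight $e^{-\theta\cdot X_\nu}$, where $X$ is a list of additive quantities and the multipliers $\theta$ belong to the packing and not to $W$. Here $\nu$ specifies the grains centered in $W$ and their contact forces. Let $W$ be a slab of side $L$ and thickness $L/\Lambda$, and take $L\to\infty$ at fixed aspect ratio $\Lambda$.

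{\bf Result 3.} {\it Let $P$ be normal and let $Q$ be an ensemble with a different mean stress. Let $X$ be any finite list of additive quantities whose densities in $W$ self-average to $\bar X_P$ and $\bar X_Q$. Suppose that
\begin{equation}
\ln\frac{dQ}{dP}(\nu)=-\Delta\theta_\Lambda\cdot X_\nu+c_W+o(|W|),
\label{micro}
\end{equation}
where $c_W$ is independent of $\nu$ and the error is small in probability under both ensembles. Then there is a $c>0$ such that, for all large $\Lambda$,
\begin{equation}
\Delta\theta_\Lambda\cdot(\bar X_P-\bar X_Q)\ge c\Lambda .
\label{shape}
\end{equation}}

The multipliers must therefore diverge with the aspect ratio. This result holds for soft and frictional grains, allows signed tile areas and volumes in $X$, and uses the Boltzmann form only on typical states. Its origin is that the force through a thin slab must also pass through the thick layers on either side. That the naturally conserved quantity is this subextensive force was noted in Ref.~\cite{Bi}.

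In summary, a cohesionless packing is not a stress reservoir for its parts. We have found the exact condition under which the virial of frictionless disks can have a Boltzmann distribution. In every dimension and for every friction coefficient, the corresponding necessary condition excludes a temperature that vanishes with the pressure. For normal ensembles, additional conserved quantities do not restore a canonical description.

These results do not contradict the hypothesis that whole packings are equally likely. What fails is the step from that hypothesis to a canonical law for subregions. They also leave room for good fits to small clusters, since overlapping histograms at neighboring pressures mainly probe the variance \cite{McNamara,WT}. The packings that attain our bound are polydisperse and force balanced, but we do not claim that they are stable against buckling. Whether stability tightens the bound, and whether $q$ is optimal with friction, remain open.\\

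\noindent{\bf Methods}\\

\noindent{\bf Monotonicity of the virial}
Let $\vec F$ be the force on grain $i$ from grain $j$, and $\vec e$ the unit vector from the center $\vec x_j$ to $\vec x_i$. Spread the tensor $F_ke_l$ with unit weight per length along the segment joining the centers, and sum over contacts. This defines a measure $\sigma_{kl}$ with trace $M\ge0$ and $|\sigma|\le\sqrt{1+\mu^2}\,M$. The pieces of segment between a center and its contacts carry the force-moment tensor of that grain, so
\begin{equation}
M(B_{R-\ell})\le\Gamma(R)\le M(B_{R+\ell}).
\label{sandwich}
\end{equation}
For any Lipschitz field $\vec w$ of compact support, force balance gives
\begin{equation}
\int\partial_lw_k\,d\sigma_{kl}
=\sum_{\rm contacts}\vec F\cdot[\vec w(\vec x_i)-\vec w(\vec x_j)]=0 .
\label{work}
\end{equation}
Take $\vec w=\phi(x)\vec x$, where $x=|\vec x|$, $\phi=\max(x,r)^{-\beta}-R^{-\beta}$ for $x<R$, and $\phi=0$ beyond. The integrand per unit length is $f\phi+x\phi'(\vec F\cdot\hat x)(\vec e\cdot\hat x)$. We have $\phi'\le0$ and
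\[
(\vec F\cdot\hat x)(\vec e\cdot\hat x)\le\tfrac12(f+|\vec F|)\le f/\beta .
\]
Hence
\begin{equation}
0\ge\int\Big(\phi+\frac{x\phi'}{\beta}\Big)dM
=\frac{M(B_r)}{r^\beta}-\frac{M(B_R)}{R^\beta}.
\label{monoM}
\end{equation}
With Eq.~(\ref{sandwich}), this proves Eq.~(\ref{mono}).\\

\noindent{\bf Necessity in Result 1}
We first record a \emph{crossing property}. Let $Y(R)$ be nondecreasing, with $Y(R)/|B_R|$ converging in probability to a value below $y$, and let $\epsilon>0$. For large $R$, the event $Y(R)\ge y|B_R|$ almost surely implies
\[
Y(R+j)/|B_{R+j}|\in[y-\epsilon,y]\quad\text{for some integer }j\ge0 .
\]
Indeed, there is almost surely a first $j$ at which the ratio is at most $y$. At that $j$ the ratio is at least $y|B_{R+j-1}|/|B_{R+j}|$.

Now take $p_0<p_2<p_1$ in $J$, a small $\epsilon$, and $R=r(p_1/p_2)^{1/(d-\beta)}$, so that $|B_R|=(p_1/p_2)^q|B_r|$. If the density in $B_r$ is within $\epsilon$ of $p_1$, Eq.~(\ref{mono}) makes the density in $B_R$ at least $p_2-2\epsilon$ for large $r$. Some $B_{R+j}$ then has its density in $[p_2-3\epsilon,p_2-2\epsilon]$. If $\kappa$ is any positive number below the minimum of $I$ on that interval,
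\[
e^{-|B_r|[I(p_1)+o(1)]}\le\sum_{j\ge0}e^{-\kappa|B_{R+j}|}\le2e^{-\kappa|B_R|}.
\]
Letting $r\to\infty$ and then $\epsilon\to0$ gives $I(p_1)\ge(p_1/p_2)^qI(p_2)$. If $I(p_2)=0$ this inequality is trivial.

The argument also applies to the cluster of the $m$ grains nearest a point, provided that its radius obeys $c_1\le r_m^d/m\le c_2$ for large $m$. Equation~(\ref{mono}) then gives $\Gamma_{m'}\ge[\eta-o(1)](m'/m)^{\beta/d}\Gamma_m$ for $m'\ge m$, with $\eta=(c_1/c_2)^{\beta/d}$. With virials and costs measured per grain, we obtain $I(p_1)\ge(\eta p_1/p_2)^qI(p_2)$ whenever $\eta p_1\ge p_2>p_0$. For $\alpha=a/p$ and $p_2=2p_0$ this reads $t-1-\ln t\ge(\eta t/2)^q(1-\ln2)$, which again bounds $t$.\\

\noindent{\bf Sufficiency in Result 1}
Set $p_0=1$. We construct a random convex Airy function $\Psi$, whose virial density is $\frac12\nabla^2\Psi$, and then realize its stress with disks.

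For $v\in J$, define the monotone radial profile $g_v(\xi)=v$ for $\xi<1$ and $g_v(\xi)=\max[1,v/(2\xi)]$ for $\xi>1$. Its average over the centered disk of radius $\xi$ is
\[
\bar g_v(\xi)=
\begin{cases}
v, & \xi\le1,\\
v/\xi, & 1\le\xi\le\xi_v,\\
1+e_v/\xi^2, & \xi\ge\xi_v .
\end{cases}
\]
Here $\xi_v=\max(1,v/2)$, while $e_v=v-1$ for $v\le2$ and $e_v=v^2/4$ otherwise. Since $e_v\le\xi_v^2$, the function $\xi\bar g_v$ is nondecreasing. Moreover
\begin{equation}
\xi^2I(\bar g_v(\xi))\le I(v).
\label{cheap}
\end{equation}
This is clear on the first range of $\xi$ and is Eq.~(\ref{main}) on the second. On the third, the left side equals $|e_v|I(\bar g_v)/|\bar g_v-1|$, which is nonincreasing in $\xi$ by convexity. The average of $g_v$ over an off-center disk of radius $\xi$ lies between $1$ and $\bar g_v(\xi)$, so it obeys Eq.~(\ref{cheap}) too.

A \emph{bump} with center $\vec c$, size $r$ and level $v$ modifies the uniform function $\frac12|\vec x-\vec c|^2$ within a distance $r^2$ of $\vec c$, which is its support. At distance $r\xi$ the radial slope is replaced by $r\xi\,\bar g_v(\xi)/\bar g_v(r)$. We take $r\ge r_0=1+\sup_J\xi_v$. The slope is nondecreasing, and it matches the uniform slope at the edge of the support. A bump therefore preserves convexity and carries zero net excess virial. Its density is $g_v(\xi)+O(r^{-2})$. We call the region $\xi\le\xi_v$ its active zone.

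Draw bumps from a Poisson process of intensity
\begin{equation}
e^{-\pi r^2I(v)-r}\,d^2c\,dr\,dv ,
\label{poisson}
\end{equation}
and delete each one whose support meets that of a larger one. The survivors are disjoint. Adding their modifications to $\frac12|\vec x|^2$ gives a convex $\Psi$ with uniformly bounded second derivatives. Almost surely only finitely many bumps have $r^2>|\vec c|/4$, and a bump changes the gradient by $O(r)$, so $|\nabla\Psi|\to\infty$ at infinity.

Consider the excess virial in $B_R$. Bumps with $r\le R^{1/4}$ contribute only if their supports cross the boundary, which gives $O(R^{3/2})$. For larger bumps we may replace the density by $g_v$, with a total error $O(R^{3/2})$, so only their active zones matter. Among those that have $r\le R^{2/3}$ and an active zone meeting $B_R$, the disks of radius $\min(r^2,R)$ about the centers are disjoint and lie in $B_{3R}$. The active zones fill a fraction $O(R^{-1/2})$ of these disks, which again gives $O(R^{3/2})$. Lastly, a bump with $r>R^{2/3}$ whose active zone meets $B_R$ contains all of $B_R$ in its support.

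For large $R$, a density within $\epsilon$ of $p\ne1$ thus requires a single bump whose profile has an average over $B_R$ within $2\epsilon$ of $p$. By Eq.~(\ref{cheap}), this bump has $r^2I(v)\ge R^2I_\epsilon$, where $I_\epsilon$ is the minimum of $I$ within $2\epsilon$ of $p$. By Eq.~(\ref{poisson}), the expected number of such bumps is $O(R^2)e^{-\pi R^2I_\epsilon}$. This is the upper bound in Eq.~(\ref{cost}).

For the lower bound, take bumps with $|\vec c|<1$, $R+1<r<R+2$ and $v$ close to $p$. At most one of them survives, and a given one survives with probability tending to one. Integrating Eq.~(\ref{poisson}) over them gives the cost $I(p)$. The cost at $p=1$ is zero, because the probability that any bump with $r>R^{2/3}$ meets $B_R$ tends to zero.

To obtain a packing, let $\tilde\Psi$ be the maximum of the tangent planes of $\Psi$ at the points of a randomly shifted unit square lattice. Then $\Psi-\tilde\Psi$ is uniformly bounded and, by convexity, so is $\nabla\Psi-\nabla\tilde\Psi$. By the divergence theorem the two virials in $B_R$ differ by $O(R)$. Since $|\nabla\Psi|\to\infty$, the creases of $\tilde\Psi$ form a locally finite planar network of segments. Load each crease in compression with half the jump in slope across it. These forces balance at every node, as in Maxwell's construction \cite{Maxwell}, and give $M=\frac12\nabla^2\tilde\Psi$.

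Replace each node by a disk and each crease by a straight chain of smaller disks. Choose the radii by a translation-invariant rule, below $1$ and small enough that no other disks touch. The resulting frictionless ensemble is ergodic, since it is a function of the Poisson process and the lattice shift. By Eq.~(\ref{sandwich}) it has cost $I$.\\

\noindent{\bf Proof of Result 2}
Write $z=(\sigma,y)$, where $y$ is the density of $A$ and $\sigma$ now denotes the density of $\Gamma$ or of $\hat\Sigma$. In either case $|\sigma|\le\sqrt{1+\mu^2}\,p$. Let $S_tz=(t\sigma,t^ny)$. If the statement is false, then for some $t_0>1$ the cost $I(S_{t_0}z)$ equals $I(z)$ plus an affine function. We can write this as
\begin{equation}
I(S_tz)=I(z)+H(S_tz)-H(z)-k\ln t
\label{scale}
\end{equation}
at $t=t_0$, with $H=a\cdot\sigma+by$ and constants $a$, $b$, $k$. Iteration extends Eq.~(\ref{scale}) to all integer powers of $t_0$.

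Normality gives $P(p\ge p_*)\le e^{-c|B_R|}$ for some $p_*$ and all large $R$. Equation~(\ref{mono}) gives $\Gamma(\rho r)\ge(\rho/3)^\beta\Gamma(r)$ for $\rho\ge3$ and $r\ge\ell$. Choosing $\rho^{d-\beta}=3^{-\beta}u/p_*$, we find
\begin{equation}
P[\Gamma(r)\ge u|B_r|]\le e^{-c'u^q|B_r|}
\label{tail}
\end{equation}
for all large $u$ and $r$. In particular $I(z)\ge c'p^q$ at large $p$. Applying Eq.~(\ref{scale}) to the typical state, whose cost is zero, then shows that $b>0$.

Call $z$ \emph{$T$-lean} if $p>0$, $y\le T$ and $I(z)\le T^q$. The typical state is $T$-lean for all large $T$. By Eq.~(\ref{tail}), every $T$-lean state has $p/T\le C$. Here and below, constants are independent of $T$ and $z$. We show that, once $T$ is large, any $T$-lean $z$ yields a $T'$-lean $z'$ with $T'\ge T$ and $p'/T'\ge2p/T$. Repeating this step contradicts the bound on $p/T$.

Choose a power $t$ of $t_0$ within a factor $t_0$ of $T^{(q^2-1)/n}$, and put $I_*=I(S_tz)$. Equation~(\ref{scale}) gives
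\[
I_*\le bt^ny+C(T^q+tp)\le CT^{q^2}.
\]
Equation~(\ref{tail}) then gives $tp\le CT^q$, so that
\begin{equation}
I_*\le bt^ny+CT^q .
\label{core}
\end{equation}
Let $E$ be the event that $B_r$ has virial density above $tp/2$ and $A$-density above $t^ny-1$. Its probability is at least $e^{-|B_r|[I_*+o(1)]}$. We call an event negligible if its probability is at most $e^{-|B_r|(I_*+1)}$ for large $r$.

By Eq.~(\ref{monoM}), the shell $2r\le|\vec x|\le2^{1+1/\beta}r$ carries $M\ge M(B_{2r})\ge\Gamma(r)$. Cover it with a fixed number of balls of radius $r/2$ centered in it, and double their radii. These \emph{satellites} are disjoint from $B_r$ and lie in $B_{\rho r}$, where now $\rho=1+2^{1+1/\beta}$. On $E$, one of them has virial density at least $c''tp$.

Two events can be discarded. The first is that a satellite, or any ball $B_{\rho r+j}$ with integer $j\ge0$, has virial density above $K_1T^q$. By Eq.~(\ref{tail}) this is negligible for a large constant $K_1$.

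The second is that the first does not occur and $B_{\rho r}$ has $A$-density at least $y_1=(t^ny+K_2T^q)/\rho^d$. By the crossing property, some $B_{\rho r+j}$ then has $A$-density in $[y_1-1,y_1]$ and virial density at most $K_1T^q$. On this compact set of states $\tilde z$, Eq.~(\ref{scale}) and $I\ge0$ give
\begin{align*}
I(\tilde z)&\ge H(\tilde z)-H(S_{1/t}\tilde z)-k\ln t\\
&\ge by_1(1-t^{-n})-CT^q ,
\end{align*}
with $C$ independent of $K_2$. For $t^n\ge2$, therefore,
\[
\rho^dI(\tilde z)\ge bt^ny+(bK_2/2-C)T^q .
\]
By Eq.~(\ref{core}) this exceeds $I_*+2$ for a large constant $K_2$. Summing over $j$ shows that the second event is negligible.

On the rest of $E$, since $A$ is additive and nonnegative, some satellite has
\[
c''tp\le p'\le K_1T^q,\qquad y'\le K_2T^q+1 .
\]
By translation invariance, this compact set contains a state $z'$ with $I(z')\le I_*\le CT^{q^2}$. That state is $T'$-lean with $T'=KT^q$, for a constant $K\ge1$. Since $n\le2$,
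\[
\frac{p'}{T'}\ge\frac{c''}{K}\,t\,T^{1-q}\,\frac pT
\ge\frac{c''}{Kt_0}\,T^{(q-1)^2/2}\,\frac pT .
\]
The prefactor exceeds $2$ for large $T$, as required.\\

\noindent{\bf Proof of Result 3}
Let the slab be centered at the origin and normal to $x_d$, with axes chosen so that the mean stresses differ in a component $kd$. Call the two values of this component $\tau_P$ and $\tau_Q$, and let $\Delta=|\tau_P-\tau_Q|$. Write $\vec x=(\vec x_\parallel,x_d)$. Take smooth nonnegative functions $\chi$ and $\zeta$ of unit integral, supported where all their arguments are at most $1/4$ in magnitude, and define the traction
\[
\tau(h)=\frac{1}{hL^{d-1}}\int\chi(\vec x_\parallel/L)\,\zeta(x_d/h)\,d\sigma_{kd}.
\]
For fixed $h/L$, divide the support into cubes whose side is a small fixed fraction of $L$. Then $\tau(h)$ is approximated by a weighted sum of the stresses in finitely many cubes. The error is bounded by their virials times the oscillation of the weight. Hence $\tau(h)$ self-averages in both ensembles, and under $P$ any fixed deviation has a probability exponentially small in $L^d$.

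Let $h_1=L/\Lambda$ and $h_2=\delta L$, where $1/\delta$ is an integer and $\Lambda\ge1/\delta$. In Eq.~(\ref{work}), take $\vec w$ along the axis $k$, with $w_k=\chi(\vec x_\parallel/L)\,\omega(x_d)$ and
\[
\omega'=\zeta(x_d/h_1)/h_1-\zeta(x_d/h_2)/h_2 .
\]
Here $\omega$ has compact support and $|\omega|\le1$. We obtain
\[
|\tau(h_1)-\tau(h_2)|\le CL^{-d}\,\Gamma_2 ,
\]
where $\Gamma_2$ is the virial of the slab of thickness $h_2$. Except with $P$-probability $e^{-cL^d}$, we have both $\Gamma_2\le(p_0+1)\delta L^d$ and $|\tau(h_2)-\tau_P|<\Delta/4$. Fix $\delta$ so that $C(p_0+1)\delta<\Delta/4$. Neither $\delta$ nor $c$ depends on $\Lambda$.

For large $L$, the event $E=\{|\tau(h_1)-\tau_Q|<\Delta/4\}$ depends only on the microstate of $W$. We have shown that $Q(E)\to1$ and $P(E)\le e^{-cL^d}$. The part of $E$ on which $dQ/dP\le e^{cL^d/2}$ has $Q$-probability at most $e^{-cL^d/2}$. Evaluating Eq.~(\ref{micro}) on states typical of $Q$ therefore gives
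\[
-\Delta\theta_\Lambda\cdot\bar X_Q|W|+c_W\ge cL^d/2-o(|W|).
\]
By Markov's inequality, $P(dQ/dP\ge e^{\epsilon|W|})\le e^{-\epsilon|W|}$ for every $\epsilon>0$. Evaluating Eq.~(\ref{micro}) on states typical of $P$ therefore gives
\[
-\Delta\theta_\Lambda\cdot\bar X_P|W|+c_W\le o(|W|).
\]
Subtracting, and using $|W|=L^d/\Lambda$, proves Eq.~(\ref{shape}).

\end{document}
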